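\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Uniform enclosures for Bessel phase functions via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two-sided bounds of Filonov, Levitin, Polterovich, and Sher for the phases of Bessel functions and of their derivatives, for all orders $\nu\ge0$ and all arguments $x>\nu$. The four bounds follow from one integral identity and the positivity of the cosine transform of a convex function. No large polynomials arise, and no machine computation is needed. The proof also shows that the error in each of the four underlying approximations decreases monotonically to zero.
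\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Setup: moduli and phases}

Fix $\nu\ge0$. The \emph{moduli} $M_\nu,N_\nu>0$ and the \emph{phases} $\theta_\nu,\phi_\nu$ of the Bessel functions and of their derivatives are the continuous real functions on $(0,+\infty)$ determined by
\[
J_\nu+\ir Y_\nu=M_\nu\er^{\ir\theta_\nu},\qquad
J'_\nu+\ir Y'_\nu=N_\nu\er^{\ir\phi_\nu},\qquad
\theta_\nu(0^+)=-\frac\pi2,\qquad \phi_\nu(0^+)=\frac\pi2 .
\]
Besides Bessel's equation, we take only two facts as known. One is the Wronskian \cite[(10.5.2)]{DLMF},
\begin{equation}\label{eq:wronskian}
J_\nu(x)Y'_\nu(x)-J'_\nu(x)Y_\nu(x)=\frac{2}{\pi x}.
\end{equation}
The other is the leading behaviour as $x\to+\infty$ with $\nu$ fixed \cite[\S10.18(iii)]{DLMF},
\begin{equation}\label{eq:asympt}
\begin{gathered}
M_\nu^2(x)\sim N_\nu^2(x)\sim\frac{2}{\pi x},\\
\theta_\nu(x)=x-\frac{\pi\nu}{2}-\frac\pi4+o(1),\qquad
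\phi_\nu(x)=x-\frac{\pi\nu}{2}+\frac\pi4+o(1).
\end{gathered}
\end{equation}

\subsection{The approach and some history}

Filonov, Levitin, Polterovich, and Sher showed in \cite[Theorems 1.4 and 1.10]{FLPS24} that each of the two phases lies between two consecutive truncations of its Debye expansion. Their enclosures for the zeros of Bessel functions and of their derivatives are direct consequences. Our aim is a simpler proof of both theorems.

Two of the four inequalities, the upper bound for $\theta_\nu$ and the lower bound for $\phi_\nu$, are older. The first appears in \cite{Sh}, and both are obtained in \cite[\S3]{FLPS23} by integrating from infinity the bounds for $\theta'_\nu$ and $\phi'_\nu$ given by Horsley \cite{Hor}. They are closely tied to the monotonicity of $\sqrt{x^2-\nu^2}\,M_\nu^2(x)$, which Watson \cite[\S13.74]{Wat} derived from Nicholson's integral. The difficulty lies in the two opposite inequalities, which contain one more term of the expansion. The only earlier proof of these known to us is the one in \cite{FLPS24}. It constructs, for each proposed bound, a Schr\"odinger equation having that bound as an exact phase, and compares the potentials by a heavy explicit computation so that Sturm's theorem can be applied.

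We return to the plan of \cite{FLPS23}, that is, to comparing derivatives, and carry it out for all four bounds. The starting point is that $(x^2-\nu^2)^{-1/2}$ is a completely monotone function of $\log x$. An exact formula expresses the relative error of the leading approximation to $\theta'_\nu$ as an integral of $h\sin^2$, with a weight $h$ which is visibly positive. The resulting bound implies in turn that $h$ is convex. Replacing $\sin^2$ by its mean value $\frac12$ therefore increases the integral, and this produces the next Debye term. The bounds for $\phi_\nu$ then follow from the Wronskian.

The individual tools are classical, and we prove what we use of them. The quadratic form in \S\ref{subs:sonin} is a variant of Sonin's function \cite[\S7.31]{Sz}, related to Appell's equation for products of solutions \cite{App}; see \cite{Kr} for other uses of Sonin-type functions in bounding Bessel functions. Deducing monotonicity properties of $J_\nu^2+Y_\nu^2$ from the differential equation goes back to Hartman \cite{Har}. Transferring such properties by taking the phase as the independent variable is an idea of Lorch and Szego \cite{LS}. Lemma \ref{lem:polya} is the fact behind P\'olya's criterion for characteristic functions \cite{Pol}.

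We define the bounds in \S\ref{subs:aux} and state the theorems in \S\S\ref{subs:mainI}--\ref{subs:mainII}. The proofs occupy \S\ref{sec:proofs}, and \S\ref{sec:concl} compares them with the original ones.

\subsection{The auxiliary functions and their properties}\label{subs:aux}

For $x>\nu$, put
\[
w:=\sqrt{x^2-\nu^2},\qquad G:=w-\nu\arccos\frac\nu x,
\]
and
\begin{equation}\label{eq:defs}
\begin{aligned}
\theta_\nu^+(x)&:=G-\frac\pi4,&\qquad
\theta_\nu^-(x)&:=G-\frac\pi4-\frac{3x^2+2\nu^2}{24w^3},\\
\phi_\nu^-(x)&:=G+\frac\pi4,&
\phi_\nu^+(x)&:=G+\frac\pi4+\frac{9x^2-2\nu^2}{24w^3}.
\end{aligned}
\end{equation}
The signs $+$ and $-$ correspond to the upper and lower tildes of \cite{FLPS24}. Since $G=x-\frac{\pi\nu}{2}+o(1)$, formulae \eqref{eq:asympt} give
\begin{equation}\label{eq:match}
\theta_\nu^\pm(x)-\theta_\nu(x)\to0,\qquad \phi_\nu^\pm(x)-\phi_\nu(x)\to0\qquad\text{as }x\to+\infty .
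\end{equation}
We have $G'=w/x$. Writing the last term of $\phi_\nu^+$ as $\frac{3}{8w}+\frac{7\nu^2}{24w^3}$, we also find
\[
(\phi_\nu^+)'(x)=\frac wx\left(1-\frac{3}{8w^2}-\frac{5\nu^2}{4w^4}-\frac{7\nu^4}{8w^6}\right).
\]
The bracket increases strictly from $-\infty$ to $1$ on $(\nu,+\infty)$. Hence $\phi_\nu^+$ has exactly one critical point there, a minimum, which we denote by $x_\nu^\star$.

\subsection{Main results I: the phase of Bessel functions}\label{subs:mainI}

\begin{theorem}\label{thm:theta}
Let $x>\nu\ge0$. Then
\begin{equation}\label{eq:thetader}
(\theta_\nu^+)'(x)<\theta'_\nu(x)<(\theta_\nu^-)'(x)
\end{equation}
and
\begin{equation}\label{eq:theta}
\max\left\{\theta_\nu^-(x),-\frac\pi2\right\}<\theta_\nu(x)<\theta_\nu^+(x).
\end{equation}
\end{theorem}

\subsection{Main results II: the phase of the derivatives}\label{subs:mainII}

\begin{theorem}\label{thm:phi}
Let $x>\nu\ge0$. Then
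\begin{equation}\label{eq:phider}
(\phi_\nu^+)'(x)<\phi'_\nu(x)<(\phi_\nu^-)'(x)
\end{equation}
and
\begin{equation}\label{eq:phi}
\phi_\nu^-(x)<\phi_\nu(x)<\phi_\nu^+\bigl(\max\{x,x_\nu^\star\}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Inequalities \eqref{eq:theta} and \eqref{eq:phi} are exactly Theorems 1.4 and 1.10 of \cite{FLPS24}. Inequalities \eqref{eq:thetader} and \eqref{eq:phider} add that the errors of the approximations \eqref{eq:defs} are monotone. The enclosures for zeros in \cite[Corollaries 1.6 and 1.12]{FLPS24} follow by inversion. For instance, the $k$th positive zero $j_{\nu,k}$ of $J_\nu$ is the point where $\theta_\nu=\pi\left(k-\frac12\right)$, so that
\[
(\theta_\nu^+)^{-1}\left(\pi\left(k-\tfrac12\right)\right)<j_{\nu,k}<(\theta_\nu^-)^{-1}\left(\pi\left(k-\tfrac12\right)\right).
\]
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The logarithmic variable}\label{subs:log}

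From now on we drop the index $\nu$ and regard all of the above as functions of $t=\log x\in(\log\nu,+\infty)$, where $\log0=-\infty$. Dots and superscripts $(k)$ denote derivatives in $t$. Let
\[
f:=\frac1w=\left(\er^{2t}-\nu^2\right)^{-1/2}
=\er^{-t}+\sum_{j=1}^\infty\binom{2j}{j}\left(\frac\nu2\right)^{2j}\er^{-(2j+1)t}.
\]
Differentiating this power series in $\er^{-t}$ term by term, we see that
\begin{equation}\label{eq:cm}
(-1)^kf^{(k)}\text{ is positive and decreases to }0,\qquad k=0,1,2,\dots
\end{equation}

Set
\[
u:=\sqrt{\frac\pi2}\,\bigl(J_\nu(x)+\ir Y_\nu(x)\bigr),\qquad m:=|u|^2,\qquad n:=|\dot u|^2,
\]
so that $u=\sqrt m\,\er^{\ir\theta}$ and $\dot u=\sqrt n\,\er^{\ir\phi}$. Bessel's equation and \eqref{eq:wronskian} become
\[
\ddot u=-\frac{u}{f^2},\qquad \bar u\dot u=\frac{\dot m}{2}+\ir .
\]
As $\dot\theta=\Im(\dot u/u)$ and $\dot\phi=\Im(\ddot u/\dot u)$, these two relations give
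\begin{equation}\label{eq:basic}
\dot\theta=\frac1m,\qquad
\dot\phi=\frac1{f^2n},\qquad
mn=1+\frac{\dot m^2}{4},\qquad
\ddot m=2\left(n-\frac{m}{f^2}\right).
\end{equation}
The first identity holds for all $x>0$, and therefore $\theta>\theta_\nu(0^+)=-\frac\pi2$. By \eqref{eq:asympt},
\begin{equation}\label{eq:limits}
\frac mf\to1,\qquad fn\to1,\qquad \phi-\theta\to\frac\pi2,\qquad\theta\to+\infty\qquad\text{as }t\to+\infty .
\end{equation}

We next express the bounds \eqref{eq:defs} through $f$. Since $\dot w=x^2/w$, we have $\dot f=-x^2/w^3$, and the function
\[
R:=\frac1{8w}+\frac{\nu^2}{24w^3}=\frac{3x^2-2\nu^2}{24w^3}
\qquad\text{satisfies}\qquad
\dot R=-\frac{x^4}{8w^5}=-\frac{\dot f^2}{8f}.
\]
Moreover, $\dot G=1/f$ and
\[
\theta^-=G-\frac\pi4+\frac{\dot f}{4}+R,\qquad \phi^+=G+\frac\pi4-\frac{\dot f}{4}+R .
\]
Thus, with
\[
A:=\frac{f\ddot f}{4}-\frac{\dot f^2}{8},\qquad B:=\frac{\dot f^2}{4},
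\]
we have $f\dot\theta^+=f\dot\phi^-=1$, $f\dot\theta^-=1+A$, and $f\dot\phi^+=1-A-B$. In view of \eqref{eq:basic}, inequalities \eqref{eq:thetader} and \eqref{eq:phider} are equivalent, respectively, to
\begin{equation}\label{eq:goal1}
1<\frac fm<1+A
\end{equation}
and
\begin{equation}\label{eq:goal2}
1-A-B<\frac1{fn}<1 .
\end{equation}

\subsection{A Sonin-type identity and an averaging lemma}\label{subs:sonin}

Since $\dot\theta>0$ and $\theta\to+\infty$, the formula
\begin{equation}\label{eq:h}
h(\theta(t)):=-\frac12f^{(3)}(t)\,m(t)^2
\end{equation}
defines a smooth function $h$ on a half-line. It is positive by \eqref{eq:cm}.

\begin{lemma}\label{lem:rep}
For any $t_0>\log\nu$, with $\theta_0:=\theta(t_0)$,
\begin{equation}\label{eq:rep}
\frac{f(t_0)}{m(t_0)}=1+\int_0^\infty h(\theta_0+s)\sin^2s\,\dr s .
\end{equation}
\end{lemma}

\begin{proof}
The function $y:=\Im\left(\er^{-\ir\theta_0}u\right)$ solves $\ddot y=-y/f^2$, and
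\[
y=\sqrt m\,\sin(\theta-\theta_0),\qquad \dot y=\sqrt n\,\sin(\phi-\theta_0).
\]
Consider
\[
S:=\left(f\dot y^2+\frac{y^2}{f}\right)+\left(\frac12\ddot fy^2-\dot fy\dot y\right).
\]
By the equation for $y$, the first bracket has derivative $\dot f\left(\dot y^2-y^2/f^2\right)$, and the second has derivative $\frac12f^{(3)}y^2-\dot f\left(\dot y^2-y^2/f^2\right)$. Hence
\begin{equation}\label{eq:Sdot}
\dot S=\frac12f^{(3)}y^2=-h(\theta)\sin^2(\theta-\theta_0)\,\dot\theta .
\end{equation}
At $t_0$ we have $y=0$ and $\dot y=\sqrt m\,\dot\theta=1/\sqrt m$, so $S(t_0)=f(t_0)/m(t_0)$. As $t\to+\infty$, the first bracket, which equals
\[
fn\sin^2(\phi-\theta_0)+\frac mf\sin^2(\theta-\theta_0),
\]
tends to $1$ by \eqref{eq:limits}. The second tends to $0$, because $\dot f,\ddot f\to0$ while $y^2\le m$ and $|y\dot y|\le\sqrt{mn}$ stay bounded. Integrating \eqref{eq:Sdot} over $(t_0,+\infty)$ now gives \eqref{eq:rep}.
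\end{proof}

\begin{lemma}\label{lem:polya}
Let $g\in C^1[0,+\infty)$ be positive and integrable, with $-g'$ positive and decreasing. Then
\[
\int_0^\infty g(s)\sin^2s\,\dr s\le\frac12\int_0^\infty g(s)\,\dr s .
\]
\end{lemma}

\begin{proof}
The function $g$ tends to $0$ at infinity, so integration by parts yields
\[
\int_0^\infty g(s)\left(1-2\sin^2s\right)\dr s=\int_0^\infty g(s)\cos2s\,\dr s=\frac12\int_0^\infty\bigl(-g'(s)\bigr)\sin2s\,\dr s .
\]
As $-g'$ decreases, each positive half-wave of $\sin2s$ outweighs the negative one that follows it. The last integral is therefore non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:theta}}\label{subs:prooftheta}

Since $h>0$, Lemma \ref{lem:rep} gives $m<f$, which is the first inequality in \eqref{eq:goal1}.

We use it to show that $h$ is decreasing and convex. By the third identity in \eqref{eq:basic},
\begin{equation}\label{eq:chain}
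n\ge\frac1m>\frac1f>\frac m{f^2},
\end{equation}
and then $\ddot m>0$ by the fourth. As $m$ is positive and tends to $0$, both $m$ and $-\dot m$ are positive and decreasing. Differentiating \eqref{eq:h} and using $\dot\theta=1/m$, we get
\[
-h'(\theta)=\frac12f^{(4)}m^3+\bigl(-f^{(3)}\bigr)(-\dot m)\,m^2 .
\]
By \eqref{eq:cm}, every function appearing as a factor on the right is positive and decreasing. Hence so is $-h'$.

Next, $\dot A=\frac14ff^{(3)}$, and $A\to0$ at infinity. Using $m<f$ once more, we obtain
\[
\frac12\int_0^\infty h(\theta_0+s)\,\dr s
=\frac14\int_{t_0}^\infty\bigl(-f^{(3)}\bigr)m\,\dr t
<\frac14\int_{t_0}^\infty\bigl(-f^{(3)}\bigr)f\,\dr t=A(t_0).
\]
Thus Lemma \ref{lem:polya} applies to $g(s)=h(\theta_0+s)$, and \eqref{eq:rep} gives $f/m<1+A$. This proves \eqref{eq:goal1}, and with it \eqref{eq:thetader}.

By \eqref{eq:thetader} and \eqref{eq:match}, the differences $\theta^+-\theta$ and $\theta-\theta^-$ decrease strictly to $0$, so they are positive. Together with $\theta>-\frac\pi2$, this is \eqref{eq:theta}.\qed

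\subsection{Proof of Theorem \ref{thm:phi}}

The second inequality in \eqref{eq:goal2} is contained in \eqref{eq:chain}.

For the first, recall from \S\ref{subs:prooftheta} that $h$ decreases. By \eqref{eq:rep}, so does $f/m$. This means that $\dot f/f\le\dot m/m$, whence
\[
0<-\dot m\le-\dot f\,\frac mf<-\dot f,
\qquad\text{and so}\qquad
mn=1+\frac{\dot m^2}{4}<1+B .
\]
Multiplying by $f/m<1+A$, we get $fn<(1+A)(1+B)\le\er^{A+B}$. Therefore
\[
\frac1{fn}>\er^{-A-B}\ge1-A-B .
\]
This proves \eqref{eq:goal2}, and with it \eqref{eq:phider}.

By \eqref{eq:phider} and \eqref{eq:match}, the differences $\phi^+-\phi$ and $\phi-\phi^-$ decrease strictly to $0$, so that $\phi_\nu^-(x)<\phi_\nu(x)<\phi_\nu^+(x)$ for all $x>\nu$. Finally, $\phi_\nu$ increases on $(\nu,+\infty)$ by \eqref{eq:basic}. For $\nu<x<x_\nu^\star$ we thus have $\phi_\nu(x)<\phi_\nu(x_\nu^\star)<\phi_\nu^+(x_\nu^\star)$, which completes the proof of \eqref{eq:phi}.\qed

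\section{Comparison and conclusions}\label{sec:concl}

The proof in \cite{FLPS24} first establishes a comparison theorem for phases, and then checks its hypotheses four times. For $\theta_\nu^-$ and $\phi_\nu^+$ the comparison potentials are rational functions with numerators of degree $24$ in $x$, and in each case one has to determine the sign of a polynomial of degree $18$ with coefficients depending on $\nu$. The polynomial for $\phi_\nu^+$ changes sign on $(\nu,+\infty)$, so it needs a further argument on $(x_\nu^\star,+\infty)$, with $\nu=0$ and $\nu>0$ treated separately. That proof also uses a separate Schr\"odinger equation for the derivatives of Bessel functions, and the expansions of both phases up to the term in $x^{-3}$.

None of these ingredients appears above. We use one differential equation and only the leading asymptotics \eqref{eq:asympt}, and every sign needed for \eqref{eq:goal1} and \eqref{eq:goal2} comes from the binomial series, through \eqref{eq:cm}. The correction term in $\theta_\nu^-$ need not be known in advance, since it emerges when $\sin^2$ is replaced by $\frac12$ and $m$ by $f$. The upper bound for $\phi_\nu$, the hardest of the four in \cite{FLPS24}, becomes a short consequence of the work done for $\theta_\nu$.

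We have not revisited two supplementary results of \cite{FLPS24}, on which the main theorems do not depend: the monotonicity of $\phi_\nu^+(x_\nu^\star)$ in $\nu$, and the one-sided bound for derivatives of ultraspherical Bessel functions.

\end{document}
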